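\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asmp}[thm]{Assumption}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Regular lattices are not invariably generated]{A short proof that regular lattices are not invariably generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander and Meiri proved that a regular lattice has a free subgroup of infinite rank meeting every conjugacy class. We give a simpler proof, which also shows that no lattice in $\SL_d(\BC)$ is invariably generated. We point out that the division algebra lattices in $\SL_3(\BR)$, to which their theorem was applied, are not regular. That case is not settled here.
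\end{abstract}

\maketitle

A group $\Gamma$ is {\it invariably generated} (IG) if every set of representatives of its conjugacy classes generates it. Equivalently, the only subgroup which meets all the conjugacy classes is $\Gamma$ itself.

Wiegold \cite{W76} showed that non-abelian free groups are not IG. Kantor, Lubotzky and Shalev \cite{KLS} asked which arithmetic groups are IG, and whether the answer is related to the Congruence Subgroup Property. Gelander \cite{Gel} proved that lattices in rank one simple Lie groups are not IG. Higher rank was taken up by Gelander and Meiri \cite{GM}, and the purpose of this note is to simplify the proof of their main theorem.

Let $G\le\GL_d(\BR)$, $d\ge2$, be a Zariski connected real algebraic group which acts irreducibly on $\BR^d$. Call $g\in G$ {\it regular} if its eigenvalues have $d$ distinct absolute values, or if it is unipotent with a single Jordan block.\footnote{One may instead understand regular unipotents relative to $G$. The proof of Lemma \ref{lem:SL} uses only the rank one limits which define $v_g$ and $H_g$, and once $G\supseteq\SL_d(\BR)$ the two meanings agree.} Call a subgroup {\it regular} if all its elements other than $1$ are regular. For regular $g$, suitable scalar multiples of $g^n$ converge, as $n\to+\infty$, to a matrix of rank one. Its image $v_g$ and its kernel $H_g$ are the attracting point and the repelling hyperplane of $g$, and $v_g$ lies in $H_{g^{-1}}$.

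\begin{asmp}\label{asmp}
The pairs $(v_g,H_{g^{-1}})$, with $g\in G$ regular, are Zariski dense in the variety of incident point--hyperplane pairs.
\end{asmp}

\begin{thm}[{\cite[Theorem 0.3]{GM}}]\label{thm:regular}
If $G$ satisfies Assumption \ref{asmp}, then every regular lattice $\Gamma\le G$ has a proper subgroup which is free of infinite rank and meets every conjugacy class. Hence $\Gamma$ is not IG.
\end{thm}

Our proof also yields the following, which appears to be new.

\begin{thm}\label{thm:complex}
No lattice in $\SL_d(\BC)$, $d\ge2$, is IG.
\end{thm}

For example $\SL_3(\BZ[i])$ is not IG, although it has higher rank and its congruence kernel is finite \cite{BMS}.

\begin{rem}
Theorem 0.1 of \cite{GM}, on certain cocompact lattices $\Gamma_D\le\SL_3(\BR)$, is presented there as a special case of Theorem \ref{thm:regular}. It is not one, since these lattices are not regular, and we do not prove it. Proposition \ref{prop:nonreal} and Remark \ref{rem:D} explain the gap and what can be recovered.
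\end{rem}

We keep the plan of \cite{GM}, which is to conjugate each element into position by Poincar\'e recurrence and then play ping-pong in projective space. Three things change. A point and a hyperplane adapted to all the powers of an element are written down explicitly, instead of being found by a Baire category argument. (This is possible because Assumption \ref{asmp} forces $G\supseteq\SL_d(\BR)$.) The lists of conditions on the conjugating element give way to the single formula \eqref{eq:limit}. Finally, the infinite family of ping-pong sets, built in \cite{GM} along an analytic curve, is replaced by the translates of one set under one cyclic group. This last device is adapted from Wiegold's argument for free groups \cite{W76}.

\medskip

Let $\BK$ be $\BR$ or $\BC$, and let $\BP$ be the projective space of $\BK^d$. We use Euclidean and operator norms. A {\it flag} is a pair $(v,f)$ of a nonzero vector and a nonzero linear form with $f(v)=0$. For any vector $v$ and form $f$ we write $v\otimes f$ for the map $x\mapsto f(x)v$. A flag is {\it good} for $\gamma\in\GL_d(\BK)$ if there is $c>0$ such that
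\begin{equation}\label{eq:good}
 |f(\gamma^nv)|\ge c\,\|\gamma^n\|\quad\text{for all $n\in\BZ$ for which $\gamma^n$ is not scalar.}
\end{equation}
The functions $(v,f)\mapsto f(Av)/\|A\|$, $A\ne0$, are equicontinuous. So \eqref{eq:good} persists, with $c/2$ in place of $c$, under small perturbations of $v$ and $f$.

In the next two statements, $\Gamma$ is any lattice in any closed subgroup $G\le\GL_d(\BK)$ containing $\SL_d(\BK)$.

\begin{prop}[Main Proposition]\label{prop:main}
Suppose that each of $t,\gamma_1,\gamma_2,\ldots\in\Gamma$ has a good flag, and that $t$ has infinite order in $\PGL_d(\BK)$. Then there are $\Gamma$-conjugates $\eta_j$ of the $\gamma_j$ such that, in $\PGL_d(\BK)$, the group $\langle\eta_1,\eta_2,\ldots\rangle$ is the free product of the groups $\langle\eta_j\rangle$ and does not contain $t$.
\end{prop}

\begin{lem}\label{lem:conj}
Let $(v,f)$ be any flag and let $\epsilon>0$. If $\gamma\in\Gamma$ has a good flag, then it has a $\Gamma$-conjugate each of whose non-scalar powers is proportional to a matrix within distance $\epsilon$ of $v\otimes f$.
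\end{lem}

\begin{proof}
Let $(w,e)$ be a good flag for $\gamma$. After perturbing and rescaling it, we may assume that $f(w)=e(v)=1$. Then $P=v\otimes e$ and $Q=w\otimes f$ are idempotents with $PQ=QP=0$. The matrix $g=1+P-\frac12Q$ has eigenvalues $2,1,\ldots,1,\frac12$. Thus $g\in G$, and $2^{-m}g^m\to P$, $2^{-m}g^{-m}\to Q$ as $m\to+\infty$.

For each identity neighborhood $\Omega\subset G$, Poincar\'e recurrence on $G/\Gamma$ gives infinitely many $m>0$ for which $g^m\Omega\Gamma$ meets $\Omega\Gamma$, that is, for which $\Omega^{-1}g^m\Omega$ meets $\Gamma$. So there are elements
\begin{equation}\label{eq:rec}
 \delta_i=a_i\,g^{m_i}\,b_i\in\Gamma\qquad\text{with } a_i,b_i\to1,\quad m_i\to+\infty .
\end{equation}
Now $2^{-m_i}\delta_i\to P$ and $2^{-m_i}\delta_i^{-1}\to Q$. Since $PAQ=e(Aw)\,v\otimes f$ for every matrix $A$, we get
\begin{equation}\label{eq:limit}
 \big\|\,4^{-m_i}\,\delta_iA\delta_i^{-1}-e(Aw)\,v\otimes f\,\big\|\le\epsilon_i\|A\|,
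\end{equation}
where $\epsilon_i\to0$ does not depend on $A$. Take for $A$ a non-scalar power of $\gamma$ and divide by $|e(Aw)|\ge c\|A\|$. We see that $\delta_i\gamma\delta_i^{-1}$ is as required once $\epsilon_i<c\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $(v,f)$ be good for $t$. As \eqref{eq:good} persists under perturbation, there are $c>0$ and a neighborhood $U\subset\BP$ of $[v]$ such that $|f(t^nx)|\ge c\|t^n\|\,\|x\|$ for all $[x]\in U$ and $n\ne0$. Hence
$$
 t^nU\subset Y:=\{[y]\in\BP:\ |f(y)|\ge c\|y\|\}\qquad(n\ne0).
$$
The closed set $Y$ does not contain $[v]$, so we may shrink $U$ to be disjoint from it. The sets $U_j=t^jU$, $j\in\BZ$, are then pairwise disjoint.

A matrix within $\epsilon$ of $v\otimes f$ sends each point of $Y$ to the line through a vector within $\epsilon/c$ of $v$. So by Lemma \ref{lem:conj}, each $\gamma_j$ has a conjugate $\beta_j$ whose non-scalar powers map $Y$ into $U$. Put $\eta_j=t^j\beta_jt^{-j}$. If $\eta_j^n$ is not scalar and $i\ne j$, then
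$$
 \eta_j^nU_i=t^j\beta_j^n\,t^{i-j}U\subset t^j\beta_j^nY\subset U_j .
$$
Therefore a nonempty word $\eta_{j_1}^{n_1}\cdots\eta_{j_r}^{n_r}$, with no scalar factor and with consecutive indices distinct, maps $U_0$ into $U_{j_1}$. Since $j_1\ge1$, it acts on $\BP$ neither as the identity nor as $t^{-1}$.
\end{proof}

The hypotheses on $G$ in Theorem \ref{thm:regular} enter only through the next lemma.

\begin{lem}\label{lem:SL}
A group $G$ as in Theorem \ref{thm:regular} contains $\SL_d(\BR)$.
\end{lem}

\begin{proof}
Let $\fg$ be the Lie algebra of $G$. For regular $g\in G$, regard $v_g$ as a vector, let $f_g$ be a form with kernel $H_g$, and put $N_g=v_g\otimes f_{g^{-1}}$. For $X\in\fg$, suitable multiples of $g^nXg^{-n}\in\fg$ converge to $f_g(Xv_{g^{-1}})N_g$. Thus
\begin{equation}\label{eq:N}
 N_g\in\fg\quad\text{if $f_g(Xv_{g^{-1}})\ne0$ for some $X\in\fg$.}
\end{equation}
As $G$ is Zariski connected and not scalar, $\fg$ contains a non-scalar $X$. The flags with $f(Xv)=0$ form a proper subvariety, so Assumption \ref{asmp} and \eqref{eq:N} show that $\fg$ contains $v\otimes f$ for at least one flag.

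Now let $g$ be any regular element. By irreducibility, neither of the functions $h\mapsto f_g(hv)$ and $h\mapsto f(h^{-1}v_{g^{-1}})$ vanishes identically on $G$. By Zariski connectedness, their product is nonzero at some $h\in G$. Then \eqref{eq:N}, with $X=h(v\otimes f)h^{-1}$, gives $N_g\in\fg$.

The condition $v\otimes f\in\fg$ is Zariski closed, so by Assumption \ref{asmp} it holds for all flags. Hence $G$ contains all the transvections $1+v\otimes f=\exp(v\otimes f)$, and these generate $\SL_d(\BR)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
A regular element $\gamma$ has infinite order in $\PGL_d(\BR)$, and it has a good flag:
\begin{itemize}
\item Suppose that its eigenvalues satisfy $|\lambda_1|>\cdots>|\lambda_d|$. They are then real. Let $u_1,\ldots,u_d$ be an eigenbasis, and take $v=u_1+u_d$ and $f=u_1^*-u_d^*$. For $n\ne0$,
$$
 |f(\gamma^nv)|=|\lambda_1^n-\lambda_d^n|\ge\big(1-|\lambda_d/\lambda_1|\big)\max\big(|\lambda_1|^n,|\lambda_d|^n\big),
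$$
while $\|\gamma^n\|$ is at most a constant times this maximum.
\item Suppose that $\gamma=\exp X$ with $X$ nilpotent and $X^{d-1}v\ne0$. Let $f$ be the last coordinate in the basis $v,Xv,\ldots,X^{d-1}v$. Then $f(\gamma^nv)=n^{d-1}/(d-1)!$, while $\|\gamma^n\|=O(|n|^{d-1})$.
\end{itemize}
By Lemma \ref{lem:SL}, $G\supseteq\SL_d(\BR)$, and in particular $\Gamma$ is infinite. List its nontrivial elements as $\gamma_1,\gamma_2,\ldots$ and apply Proposition \ref{prop:main} with $t=\gamma_1$. The conjugates $\eta_j$ freely generate a subgroup which meets every conjugacy class and omits $t$.
\end{proof}

\begin{rem}\label{rem:any}
Let $\Gamma$ be any lattice in $G$ which contains a regular element. Listing only the regular elements, we obtain in the same way a proper free subgroup of infinite rank which meets every regular conjugacy class.
\end{rem}

The rest of the note is not needed for Theorem \ref{thm:regular}. Over $\BC$, the two formulas above combine to cover every element.

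\begin{proof}[Proof of Theorem \ref{thm:complex}]
Let $\Gamma\le\SL_d(\BC)$ be a lattice. We first find a good flag for an arbitrary $\gamma\in\Gamma$. Among the Jordan blocks of $\gamma$ whose eigenvalue has maximal modulus choose a largest one, with eigenvalue $\lambda$ and size $a+1$. Define $\mu$ and $b$ likewise for the minimal modulus. Then $\|\gamma^n\|$ is $O(n^a|\lambda|^n)$ for $n>0$ and $O(|n|^b|\mu|^n)$ for $n<0$. On the first block $\gamma=\lambda\exp X$, and if $X^au\ne0$ then
$$
 \gamma^nu=\lambda^n\sum_{j=0}^a\frac{n^j}{j!}X^ju
$$
with the $X^ju$ independent. So every sequence $p(n)\lambda^n$, with $p$ a polynomial of degree at most $a$, is a matrix coefficient of $\gamma^n$ on this block. The same holds for $\mu$ and $b$.

If $|\lambda|>|\mu|$, then for each $\tau\in\BC$ there is therefore a flag with
$$
 f(\gamma^nv)=(1+\tau n)^a\lambda^n-(1+\tau n)^b\mu^n .
$$
For each $n\ne0$ this is a polynomial in $\tau$ with nonzero constant term. Choose $\tau\ne0$ which is a root of none of them. Then $|f(\gamma^nv)|/\|\gamma^n\|$ is positive for $n\ne0$ and stays away from $0$ as $n\to\pm\infty$, so the flag is good.

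If $|\lambda|=|\mu|$ and $a\ge1$, a flag with $f(\gamma^nv)=n^a\lambda^n$ is good. In the remaining case $\gamma$ has bounded powers, hence finite order. Take $v$ which is an eigenvector of none of the finitely many non-scalar powers $\gamma^n$, and $f$ which vanishes at $v$ but at none of the corresponding vectors $\gamma^nv$.

The elements $\delta_i$ in \eqref{eq:rec} have unbounded trace, since $2^{-m_i}\delta_i\to P$. So some $t\in\Gamma$ has an eigenvalue of modulus greater than $1$, and thus has infinite order in $\PGL_d(\BC)$. Proposition \ref{prop:main}, applied to a list of all the elements of $\Gamma$, gives a subgroup which meets every conjugacy class and omits $t$.
\end{proof}

Over $\BR$, non-real eigenvalues cannot be avoided. The next fact is known in substance (compare \cite{PR}); here is a direct proof.

\begin{prop}\label{prop:nonreal}
Let $d\ge3$ and let $G\le\GL_d(\BR)$ be a closed subgroup containing $\SL_d(\BR)$. Then every lattice $\Gamma\le G$ has an element with a non-real eigenvalue, and so is not regular.
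\end{prop}

\begin{proof}
The closure $S$ of the set of real multiples of elements of $\Gamma$ is a semigroup of matrices. It contains every idempotent $E$ of rank $d-1$, since \eqref{eq:rec} for $g=2E+2^{1-d}(1-E)\in\SL_d(\BR)$ gives $2^{-m_i}\delta_i\to E$. The three maps which overwrite the coordinate $x_3$ by $x_1$, the coordinate $x_1$ by $-x_2$, and the coordinate $x_2$ by $x_3$ are such idempotents. Applied in this order they give
$$
 (x_1,x_2,x_3,x_4,\ldots)\mapsto(-x_2,x_1,x_1,x_4,\ldots),
$$
an element of $S$ with eigenvalue $\sqrt{-1}$. Having only real eigenvalues is a closed condition, so it fails for some element of $\Gamma$.
\end{proof}

By Lemma \ref{lem:SL}, the hypotheses of Theorem \ref{thm:regular} can thus be met only when $d=2$. The higher rank content of the argument lies in Theorem \ref{thm:complex} and Remark \ref{rem:any}.

\begin{rem}\label{rem:D}
Let $\OO_D$ be an order in a central division algebra $D$ of degree $3$ over $\BQ$, and let $\Gamma_D=\SL_1(\OO_D)\le\SL_3(\BR)$. The deduction in \cite{GM} that $\Gamma_D$ is not IG rests on the assertion, in Remark 0.4 there, that $\Gamma_D$ is regular. Proposition \ref{prop:nonreal} shows that this is false. Concretely, let $m$ be the product of the primes at which $D$ ramifies. The field $\BQ(\sqrt[3]{m})$ is totally ramified at these primes, so it embeds in $D$. Its intersection with $\OO_D$ contains norm one units of infinite order, and they have two non-real eigenvalues.

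A nontrivial element of $\Gamma_D$ has an irreducible cubic characteristic polynomial. If the roots are real then the element is regular, for if two roots had sum zero, the third would be rational. Such elements occur among the units of any Galois cubic subfield of $D$. So Remark \ref{rem:any} gives a proper free subgroup of infinite rank which meets every conjugacy class of $\Gamma_D$ with real eigenvalues.

We do not know how to include the other classes, nor whether $\Gamma_D$ is IG. The analogous elements of $\SL_3(\BZ)$ are known to be restrictive: by Dey and Hurtado \cite{DH}, a Zariski dense subgroup containing an element of infinite order with a non-real eigenvalue acts minimally on the flag manifold.
\end{rem}

\end{document}
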